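\documentclass{llncs}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\newcommand\game{\mathcal{G}}
\newcommand\rgame{\mathcal{R}(\game)}
\newcommand\fin[1]{\mathcal{A}_{#1}}
\newcommand\MinPl{\mathsf{Min}}
\newcommand\MaxPl{\mathsf{Max}}
\newcommand\wt{\mathsf{wt}}
\newcommand\Val{\mathsf{Val}}
\newcommand\poly{\mathrm{poly}}
\newcommand\PSPACE{\mathsf{PSPACE}}
\newcommand\EXPTIME{\mathsf{EXPTIME}}
\newcommand\rnd[1]{\lfloor #1\rfloor_N}
\renewcommand\paragraph[1]{\smallskip\noindent\textbf{#1.}}

\title{Approximating Weighted Timed Games by Rounding Dates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

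\begin{abstract}
  In a weighted timed game, one player tries to reach a target of a timed
  automaton at the lowest cost, against an opponent. The value of such a game
  cannot be approximated in general. Busatto-Gaston, Monmege and Reynier proved
  that it can be for almost-divergent games, by isolating the cycles of weight
  zero, unfolding the rest of the game, and propagating piecewise affine
  functions through the unfolding. We give a short proof that needs none of
  these constructions. We round the dates of a play when computing its weight,
  which makes the game finite up to bisimulation, and we bound the resulting
  error by a counting argument. The algorithm runs in exponential time, where
  the bound originally announced was doubly exponential and the corrected one is
  triply exponential. The same estimate shows that exponentially many steps of
  value iteration suffice when no value is $-\infty$.
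\end{abstract}

\section{Introduction}

A real-time controller has to meet its deadlines whatever its environment does,
and should consume as few resources as possible in doing so. \emph{Weighted
timed games}~\cite{ABM04,BCFL04} model the synthesis of such controllers. Two
players move in a timed automaton~\cite{AD94} in which transitions have a cost
and locations have a cost per time unit. Costs may be negative, so that a
resource can be gained as well as spent. The \emph{value} of the game is the
least total cost for which the controller can guarantee to reach a target.

Comparing the value with a threshold is undecidable~\cite{BJM15}, and with
weights of both signs no algorithm can even approximate it~\cite{GO24}. One way
around these results is to constrain the plays that follow a cycle of the region
automaton. If their weights stay away from $0$, the value is
computable~\cite{BCFL04,BMR17}. If weight exactly $0$ is also allowed,
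undecidability returns, but Bouyer, Jaziri and Markey~\cite{BJM15} showed that
the value can be approximated when weights are non-negative. Busatto-Gaston,
Monmege and Reynier~\cite{BMR18} extended this to arbitrary weights with the
class of \emph{almost-divergent} games. They announced a doubly-exponential
algorithm; the journal version~\cite{BMR23}, which contains the corrected
proofs, gives a triply-exponential one. More recently, Vialard~\cite{Via26}
decided the value problem for two-clock games of the class of~\cite{BJM15}, and
Vialard and Ouaknine~\cite{VO26} obtained an approximation algorithm for the
incomparable class of time-bounded games.

The proof of~\cite{BMR18,BMR23} has several stages. The cycles of weight $0$ are
shown to form subgames, called kernels. Configurations of infinite value are
detected and removed. What lies outside the kernels is unfolded into a tree,
deep enough to preserve the value. Finally, the tree is evaluated from the
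leaves up, alternating exact computations on piecewise affine functions with
corner-point approximations~\cite{BBL08} of the kernels, while keeping track of
Lipschitz constants.

In this article, we prove the same theorem by solving one finite game, after a
preliminary run of the same procedure has fixed the granularity $1/N$. The moves
and strategies of the timed game are left untouched. Only the weights change:
they are computed as if every date had been rounded down to a multiple of $1/N$.
Three observations show that this has little effect on the value.
\begin{itemize}
\item Rounding preserves the sign of a play that follows a cycle. In particular,
  it makes no error on cycles of weight $0$ (Lemma~\ref{lm:sign}).
\item Within a strongly connected component, a play of small weight visits few
  distinct pairs (region state, weight accumulated so far). Between two visits
  to the same pair no error is made. The error on a play is therefore bounded in
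  terms of its \emph{weight}, whatever its length (Lemma~\ref{lm:error}).
\item Such a bound places the true payoff between two increasing functions of
  the rounded payoff. It thus passes through infima and suprema, infinite ones
  included (Proposition~\ref{prop:values}).
\end{itemize}
The resulting algorithm takes exponential time, which to our knowledge is new.
We also reprove the two other results of~\cite{BMR18}: the convergence of value
iteration, now with an exponential bound on the number of steps, and the
$\PSPACE$-completeness of membership in the class.

Several ingredients come from earlier work. Refining the granularity of regions
is the idea of~\cite{BJM15}. Processing components from the bottom up, and
cutting a play along cycles in order to bound its weight or to compare it with a
nearby play, are used in~\cite{BMR18}; our step is to cut according to the
accumulated weight as well, which is what removes the kernels and the unfolding.
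Rounding dates is the digitization of Henzinger, Manna and Pnueli~\cite{HMP92},
and the invariance of regions under increasing maps that commute with integer
shifts underlies the timed automorphisms of~\cite{BL12}. Apart from textbook
facts on regions and complexity, the only result our proofs rely on is the
solution of finite, untimed games in~\cite{BGHM15}, on which~\cite{BMR18} relies
as well.

\section{Weighted timed games}\label{sec:prelim}

\paragraph{Clocks, guards and regions}
Let $X$ be a set of $n\geq1$ clocks. A valuation is a map
$\nu\colon X\to\R_{\geq0}$. We write $\nu+d$ for the valuation in which all
clocks have advanced by $d$, $\nu[Y:=0]$ for the one in which the clocks of $Y$
are reset, and $\mathbf 0$ for the null valuation. A guard is a conjunction of
constraints $x\bowtie a$ with $a\in\N$ and
${\bowtie}\in\{<,\leq,=,\geq,>\}$.

Let $N\geq1$ be an integer. Two valuations are in the same \emph{$1/N$-region}
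if they satisfy the same constraints $x\bowtie a$ and $x-y\bowtie a$, where $a$
ranges over the multiples of $1/N$. For $N=1$ we simply speak of regions. We use
the following classical facts~\cite{AD94}. If $\nu$ and $\nu'$ are in the same
$1/N$-region, then so are $\nu[Y:=0]$ and $\nu'[Y:=0]$, and for every $d\geq0$
there is $d'\geq0$ such that $\nu+d$ and $\nu'+d'$ are in the same $1/N$-region.
Every $1/N$-region over $j$ clocks is convex, and contains a valuation whose
coordinates are multiples of $1/((j+1)N)$.

\paragraph{Weighted timed games}
A weighted timed game (WTG) $\game$ consists of a finite set $L$ of locations,
each owned by $\MinPl$ or by $\MaxPl$; a finite set $\Delta$ of transitions
$(\ell,g,Y,\ell')$, with $g$ a guard and $Y\subseteq X$; a weight function
$\wt\colon L\uplus\Delta\to\Z$; and a set of target locations, which have no
outgoing transition and carry final weights
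$\wt_T(\ell,\nu)\in\R\cup\{-\infty,+\infty\}$. A configuration is a pair
$(\ell,\nu)$. If $\delta=(\ell,g,Y,\ell')$ and $\nu+d$ satisfies $g$, with
$d\geq0$, there is an edge
\[(\ell,\nu)\xrightarrow{d,\delta}(\ell',(\nu+d)[Y:=0])
  \quad\text{of weight}\quad d\cdot\wt(\ell)+\wt(\delta).\]

Our standing assumptions are those of~\cite{BMR18}. Clocks are bounded: for some
integer $M\geq1$, every guard of $\game$ implies $x\leq M$ for all $x\in X$, and
configurations have their valuation in $[0,M]^X$. Every non-target configuration
has an outgoing edge. On each region, each function $\wt_T(\ell,\cdot)$ is
either constantly $+\infty$, constantly $-\infty$, or continuous and piecewise
affine, given by finitely many pieces with rational coefficients. In the last
case it is $\Lambda$-Lipschitz on the region for the norm $\|\cdot\|_\infty$,
where $\Lambda$ is the largest $1$-norm of the gradient of a piece. The size
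$|\game|$ is measured with all numbers in binary.

A play $\rho$ is a sequence of consecutive edges. It is maximal if it is
infinite or ends in a target. If it is finite, $|\rho|$ is its length and
$\wt(\rho)$ is the sum of the weights of its edges. A strategy $\sigma$ of
$\MinPl$ selects an outgoing edge after each finite play ending in a non-target
location of $\MinPl$. For a horizon $k\in\N\cup\{\infty\}$, the \emph{payoff} of
a maximal play $\rho$ is $\wt(\rho)+\wt_T(\ell,\nu)$ if it ends in a target
$(\ell,\nu)$ after at most $k$ edges, and $+\infty$ otherwise. For a
configuration $c$, we let
\[\Val^k(c)=\inf_\sigma\,\sup_\rho\ (\text{payoff of $\rho$ at horizon $k$}),\]
where $\rho$ ranges over the maximal plays from $c$ that conform to $\sigma$.
The value of the game is $\Val=\Val^\infty$. The sequence $(\Val^k)_{k\in\N}$ is
non-increasing and bounded below by $\Val$. It is the sequence computed
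symbolically by \emph{value iteration}~\cite{ABM04,BMR23}.

\paragraph{Region abstraction}
The \emph{state} of a configuration $(\ell,\nu)$ is the pair formed by $\ell$
and the region of $\nu$. The region graph $\rgame$ has the states as vertices,
and an arc from $s$ to $s'$ when some edge leads from a configuration of $s$ to
a configuration of $s'$. A finite play is \emph{cyclic} if it follows a cycle of
$\rgame$, that is, if it starts and ends in the same state. It then stays in one
strongly connected component (SCC) of $\rgame$.

Two constants are used throughout, both at most $2^{\poly(|\game|)}$. The first,
$R=|L|((n+1)M+1)^n$, bounds the number of states. The second is an integer $W$
that bounds $\Lambda+1$, all the numbers $M|\wt(\ell)|+|\wt(\delta)|$, and the
absolute values of the finite final weights.

\paragraph{Finite games}
The same definitions of values apply to a game played on a finite graph, with
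integer weights on edges and final weights in $\Z\cup\{-\infty,+\infty\}$. The
following is due to Brihaye, Geeraerts, Haddad and Monmege.\footnote{Their games
  have a single target, no final weights and no parallel edges. To reach this
  form, keep among parallel edges the best one for their owner, and add a fresh
  target. An old target with a finite final weight gets an edge of that weight
  to the fresh one. If its final weight is $+\infty$, it gets only a loop. If it
  is $-\infty$, it is given to $\MinPl$, with a loop of weight $-1$ and an edge
  to the fresh target. Values are preserved, and in the absence of $-\infty$
  horizons are shifted by one.}

\begin{proposition}[\cite{BGHM15}]\label{prop:finite}
  Consider a finite game with $m$ vertices whose finite weights lie in $[-U,U]$,
  with $U\geq1$. Its values can be computed in time polynomial in $U$ and the
  size of the graph, and the finite ones have absolute value $O(mU)$. If no
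  value is $-\infty$, then $\Val^P=\Val$ for some $P=O(m^2U)$.
\end{proposition}

\section{Results}

Two elements of $\R\cup\{-\infty,+\infty\}$ are \emph{$\varepsilon$-close} if
they are equal, or are both real and differ by at most $\varepsilon$. An
$\varepsilon$-approximation of a value is an element $\varepsilon$-close to it,
so infinite values have to be found exactly.

\begin{definition}[\cite{BMR18}]
  An SCC of $\rgame$ is \emph{non-negative} if all its cyclic plays have weight
  in $\{0\}\cup[1,+\infty)$, and \emph{non-positive} if they all have weight in
  $(-\infty,-1]\cup\{0\}$. The WTG $\game$ is \emph{almost-divergent} if each
  SCC is of one of these two kinds.
\end{definition}

Our main result is Theorem~1 of~\cite{BMR18}, with a better running time.

\begin{theorem}\label{thm:main}
  For an almost-divergent WTG $\game$ with $n$ clocks, a location $\ell$ and
  $\varepsilon\in\Q_{>0}$, an $\varepsilon$-approximation of
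  $\Val(\ell,\mathbf 0)$ can be computed in time
  $2^{\poly(|\game|)}\lceil1/\varepsilon\rceil^{O(n)}$. Whether a WTG is
  almost-divergent is a $\PSPACE$-complete problem.
\end{theorem}

The degree of the polynomial in $1/\varepsilon$ depends on the number of clocks,
as it does in~\cite{BMR18}. The dependence on $|\game|$ cannot be made
polynomial: deciding whether the value is $+\infty$ is
$\EXPTIME$-hard~\cite{JT07,BMR23}, and remains so when all weights are set to
$0$, which makes the game almost-divergent.

The second result is Theorem~2 of~\cite{BMR18}, where the bound obtained for $P$
is a tower of exponentials.

\begin{theorem}\label{thm:symbolic}
  Let $\game$ be an almost-divergent WTG in which no configuration has value
  $-\infty$. For every $\varepsilon\in\Q_{>0}$, one can compute an integer
  $P\leq2^{\poly(|\game|)}\lceil1/\varepsilon\rceil^{O(n)}$ such that
  $\Val^k(c)$ and $\Val(c)$ are $\varepsilon$-close for all $k\geq P$ and all
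  configurations $c$.
\end{theorem}

Section~\ref{sec:rounding} defines rounded weights and bounds the error on a
single play. Section~\ref{sec:approx} transfers this bound to values and gives
the algorithm of Theorem~\ref{thm:main}. Theorem~\ref{thm:symbolic} is proved in
Section~\ref{sec:symbolic}, and the $\PSPACE$-completeness in
Appendix~\ref{app:membership}.

\section{Rounded weights of a WTG}\label{sec:rounding}

\paragraph{Dates}
We now add a \emph{date} $t\geq0$ to configurations, which become triples
$(\ell,\nu,t)$. An edge of delay $d$ moves the date to $t+d$. Dates have no
influence on moves, weights, states or values. Fix $N\geq1$ and write
$\rnd t=\lfloor Nt\rfloor/N$. The \emph{rounded weight} of an edge
$(\ell,\nu,t)\xrightarrow{d,\delta}(\ell',\nu',t+d)$ is
\[\bigl(\rnd{t+d}-\rnd t\bigr)\cdot\wt(\ell)+\wt(\delta),\]
and $\wt_N(\rho)$ is the sum of the rounded weights along a finite play $\rho$.

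It matters that we round dates and not delays. Consider a loop through two
locations of weight $1$, which lasts exactly one time unit and has a total
transition weight of $-1$. Each turn weighs $0$, and still does when dates are
rounded. Rounding down its two delays could lose $1/N$ at every turn.

The \emph{phase} of $(\ell,\nu,t)$ is $z=t-\rnd t$, which we view as the value
of an additional clock. The \emph{class} of $(\ell,\nu,t)$ is the pair formed by
$\ell$ and the $1/N$-region of $(\nu,z)$. In each class we fix a representative
$(\hat\nu,\hat z)$ whose coordinates are multiples of $1/((n+2)N)$. The rounded
final weight of a target $(\ell,\nu,t)$ is $\rnd{\wt_T(\ell,\hat\nu)}$, infinite
weights being left as they are. A rounded delay lies in $[0,M]$ and is within
$1/N$ of the true delay, and $\hat\nu$ lies in the region of $\nu$, within $1/N$
of it. Hence, for edges and final weights alike,
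\begin{equation}\label{eq:step}
  \text{true and rounded weights are $W/N$-close, and the finite ones lie in
    $[-W,W]$.}
\end{equation}
We define $\Val_N^k$ and $\Val_N=\Val_N^\infty$ as before, with the same
strategies and plays, but with rounded weights.

\paragraph{A finite game}
Let $\fin N$ be the game whose vertices are the classes, with the inherited
owners, targets and rounded final weights. It has an edge of weight $w$ from $v$
to $v'$ whenever an edge of rounded weight $w$ leads from a configuration of $v$
to a configuration of $v'$. Once multiplied by $N$, its finite weights are
integers in $[-NW,NW]$.

\begin{lemma}\label{lm:finite}
  For every horizon $k$ and configuration $c$, $\Val_N^k(c)$ is the value at
  horizon $k$ of the class of $c$ in $\fin N$. The game $\fin N$ has at most
  $|L|((n+2)MN+1)^{n+1}$ vertices, and can be built in time polynomial in this
  number and $|\game|$.
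\end{lemma}
\begin{proof}
  Let $(\ell,\nu,t)$ and $(\ell,\nu',t')$ be in the same class, with phases $z$
  and $z'$, and let $(d,\delta)$ be a move from the former. Choose $d'$ such
  that $(\nu,z)+d$ and $(\nu',z')+d'$ are in the same $1/N$-region. Then
  $(d',\delta)$ is a move from the latter. The two rounded delays are
  $\rnd{z+d}$ and $\rnd{z'+d'}$, so they are equal. The two successors are
  obtained by resetting the same clocks and subtracting this common multiple of
  $1/N$ from the additional clock, so they are in the same class.

  Thus each edge of $\fin N$ can be taken from every configuration of its
  source: mapping configurations to classes is a bisimulation that preserves
  rounded weights. Player $\MinPl$ can then use in one game a strategy for the
  other, by maintaining a matching play there, and the values coincide.

  The bound on vertices counts the possible representatives. The edges leaving a
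  class are found by trying, from its representative, all transitions and all
  delays in $[0,M]$ that are multiples of $1/(2(n+2)N)$, since the $1/N$-region
  only changes at the multiples of $1/((n+2)N)$.\qed
\end{proof}

\paragraph{The error on a play}
We first look at cyclic plays.

\begin{lemma}\label{lm:sign}
  If $\rho$ is a cyclic play in a non-negative SCC, then $\wt(\rho)$ and
  $\wt_N(\rho)$ are both $0$ or both at least $1$. In a non-positive SCC, they
  are both $0$ or both at most $-1$.
\end{lemma}
\begin{proof}
  For $\lambda\in[0,1)$, let $f(t)=(1-\lambda)t+\lambda\rnd t$. This map is
  strictly increasing on $\R$ and satisfies $f(t+1)=f(t)+1$. Therefore
  $f(t)-f(t')$ compares with every integer in the same way as $t-t'$.

  Let $(\ell_i,\nu_i,t_i)$ be the configurations of $\rho$, and let
  $\tau_i(x)=t_i-\nu_i(x)$ be the date, possibly negative, at which clock $x$
  was last reset. Apply $f$ to all the $t_i$ and $\tau_i(x)$, so that $x$ now
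  has value $f(t_i)-f(\tau_i(x))$ at position $i$. Every delay, every clock
  value before or after a delay, and every difference of two clocks is a
  difference of two of these dates. So we obtain a play with the same
  transitions and the same states as $\rho$. It is cyclic, and its weight is
  \[(1-\lambda)\,\wt(\rho)+\lambda\,\wt_N(\rho).\]
  In a non-negative SCC, this continuous function of $\lambda$ maps $[0,1)$ into
  $\{0\}\cup[1,+\infty)$. It therefore maps $[0,1]$ into $\{0\}$ or into
  $[1,+\infty)$. Taking $\lambda=0$ and $\lambda=1$ gives the claim. The other
  case is symmetric.\qed
\end{proof}

To handle arbitrary plays, we use an elementary way of cutting them.

\begin{lemma}\label{lm:cut}
  Suppose that the positions of a finite play are labelled, using at most $q$
  distinct labels. Then the play is a concatenation of fewer than $q$ single
  edges and of factors whose two ends have the same label.
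\end{lemma}
\begin{proof}
  The first factor extends to the last position that has the initial label. If
  the play does not end there, take one more edge. The remainder uses at most
  $q-1$ labels, and we conclude by induction.\qed
\end{proof}

\begin{lemma}\label{lm:error}
  Let $\game$ be almost-divergent, and let $\rho$ be a finite play whose states,
  except possibly the last one, belong to a single SCC. Then
  \[|\wt(\rho)-\wt_N(\rho)|\leq\frac{RW}{N}\bigl(|\wt_N(\rho)|+3RW\bigr).\]
\end{lemma}
\begin{proof}
  Negating all weights negates both $\wt$ and $\wt_N$, so we may assume that the
  SCC is non-negative. It contains every non-empty cyclic factor of $\rho$. Let
  $s_i$ be the state at position $i$, and $p_i$ the rounded weight of the prefix
  of length $i$.

  First, cut any factor of $\rho$ by Lemma~\ref{lm:cut}, with the states as
  labels. The cyclic parts have non-negative rounded weight by
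  Lemma~\ref{lm:sign}, and fewer than $R$ edges remain. By~\eqref{eq:step}, the
  factor has rounded weight at least $-RW$. For the prefix and the suffix that
  meet at position $i$, this gives
  \[-RW\leq p_i\leq\wt_N(\rho)+RW.\]

  Now label position $i$ with the pair $(s_i,p_i)$. If $s_i=s_j$, then
  $p_i=p_j$ or $|p_i-p_j|\geq1$, by Lemma~\ref{lm:sign}. Each state thus occurs
  in at most $|\wt_N(\rho)|+2RW+1$ distinct labels, and there are at most
  $R(|\wt_N(\rho)|+3RW)$ labels in all. Cut $\rho$ according to these labels. A
  factor whose ends have the same label is cyclic and has rounded weight $0$, so
  its true weight is $0$ too, by Lemma~\ref{lm:sign}. The whole error comes from
  the single edges, each of which contributes at most $W/N$.\qed
\end{proof}

\section{Approximation of almost-divergent WTGs}\label{sec:approx}

In this section and the next, $\game$ is almost-divergent and $K=3R^3W^2$.

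\paragraph{From plays to values}
Theorem~\ref{thm:main} only needs the case $I=\{\infty\}$ of the next statement.
The case $I=\N$ has the same proof and will give Theorem~\ref{thm:symbolic}.

\begin{proposition}\label{prop:values}
  Let $N\geq K$, and let $I$ be $\{\infty\}$ or $\N$. Suppose that $F\geq0$
  bounds the absolute value of every finite $\Val_N^k(c)$ with $k\in I$. Then
  $\Val^k(c)$ and $\Val_N^k(c)$ are $K(F+1)/N$-close, for all $k\in I$ and all
  configurations $c$.
\end{proposition}
\begin{proof}
  Put $\eta=RW/N<1$ and $e=\eta(2F+3RW)$. The \emph{height} of an SCC is the
  largest number of SCCs met by a path of $\rgame$ that starts in it. We show by
  induction on $h$ that, in an SCC $S$ of height $h$, the two values are
  $he$-close for all $k\in I$. This suffices, since $he\leq Re\leq K(F+1)/N$.

  If $S$ contains a target state, it consists of that state alone, and the claim
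  follows from~\eqref{eq:step}. Otherwise, fix $c$ in $S$ and $k\in I$. For a
  maximal play $\rho$ from $c$, let $\rho'$ be its shortest prefix that ends
  outside $S$, and $c'$ the last configuration of $\rho'$. Define
  \[u(\rho)=\wt(\rho')+\Val^{k-|\rho'|}(c'),\qquad
    u_N(\rho)=\wt_N(\rho')+\Val_N^{k-|\rho'|}(c'),\]
  with $u(\rho)=u_N(\rho)=+\infty$ if $\rho'$ does not exist or is longer than
  $k$. Then
  \begin{equation}\label{eq:dp}
    \Val^k(c)=\inf_\sigma\sup_\rho u(\rho),\qquad
    \Val_N^k(c)=\inf_\sigma\sup_\rho u_N(\rho),
  \end{equation}
  where $\sigma$ and $\rho$ range over the same sets on both sides. Indeed, a
  play that does not leave $S$ within $k$ steps has payoff $+\infty$. After a
  prefix $\rho'$, the rest of $\sigma$ is a strategy from $c'$, which cannot
  guarantee less than $\Val^{k-|\rho'|}(c')$. This proves $\geq$ in the first
  equality. Conversely, if $\sup_\rho u(\rho)<a$ for a strategy $\sigma$ and a
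  real $a$, then $\MinPl$ can follow $\sigma$ until $S$ is left, and switch to a
  strategy that guarantees less than $a-\wt(\rho')$ from $c'$. This proves
  $\leq$. The second equality is proved in the same way.

  We now compare $u$ and $u_N$. The configuration $c'$ lies in an SCC of height
  at most $h-1$, so its two values are $(h-1)e$-close. In particular, $u(\rho)$
  and $u_N(\rho)$ are equal if one of them is infinite. If they are finite, then
  $|\wt_N(\rho')|\leq|u_N(\rho)|+F$, and Lemma~\ref{lm:error} gives
  \[|u(\rho)-u_N(\rho)|\leq(h-1)e+\eta\bigl(|u_N(\rho)|+F+3RW\bigr).\]
  In all cases, $\varphi_-(u_N(\rho))\leq u(\rho)\leq\varphi_+(u_N(\rho))$,
  where
  \[\varphi_\pm(y)=y\pm\bigl((h-1)e+\eta(|y|+F+3RW)\bigr)\quad\text{for }y\in\R,\]
  and both maps fix $-\infty$ and $+\infty$. Since $\eta<1$, they are increasing
  bijections of $\R\cup\{-\infty,+\infty\}$, so they commute with infima and
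  suprema. By~\eqref{eq:dp},
  \[\varphi_-\bigl(\Val_N^k(c)\bigr)\leq\Val^k(c)\leq
    \varphi_+\bigl(\Val_N^k(c)\bigr).\]
  If $\Val_N^k(c)$ is infinite, the two values are equal. Otherwise
  $|\Val_N^k(c)|\leq F$, and they differ by at most
  $(h-1)e+\eta(2F+3RW)=he$.\qed
\end{proof}

\paragraph{Choice of the granularity}
Let $F_N$ be the largest absolute value of a finite value of $\fin N$, or $0$ if
there is none. Proposition~\ref{prop:values} bounds the error by $K(F_N+1)/N$,
so we need $F_N$ not to grow with $N$. This follows from the proposition itself.
Let $B=3(F_{2K}+1)$.

\begin{corollary}\label{cor:error}
  For every $N\geq2K$, we have $F_N+1\leq B$, and $\Val(c)$ and $\Val_N(c)$ are
  $KB/N$-close for all configurations $c$.
\end{corollary}
\begin{proof}
  By Proposition~\ref{prop:values}, $\Val(c)$ is $(F_N+1)/2$-close to
  $\Val_N(c)$ and $(F_{2K}+1)/2$-close to $\Val_{2K}(c)$. The three values are
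  thus finite for the same configurations, and
  \[F_N\leq F_{2K}+\frac{F_{2K}+1}2+\frac{F_N+1}2,\]
  that is, $F_N+1\leq B$. Applying the proposition once more gives the second
  claim.\qed
\end{proof}

\paragraph{The algorithm}
We can now prove the first part of Theorem~\ref{thm:main}. Replacing
$\varepsilon$ by $1/\lceil1/\varepsilon\rceil$, assume that $1/\varepsilon$ is
an integer. Solve $\fin{2K}$ to obtain $B$. Then solve $\fin N$ for
$N=\lceil KB/\varepsilon\rceil\geq2K$, and return the value of the class of
$(\ell,\mathbf 0,0)$. The result is correct by Lemma~\ref{lm:finite} and
Corollary~\ref{cor:error}.

As $K\leq2^{\poly(|\game|)}$, the game $\fin{2K}$ has
$m\leq2^{\poly(|\game|)}$ vertices. By Proposition~\ref{prop:finite}, applied
after scaling the weights, it is solved in exponential time and $B=O(mW)$. Hence
$N\leq2^{\poly(|\game|)}/\varepsilon$. The game $\fin N$ then has at most
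$2^{\poly(|\game|)}(1/\varepsilon)^{n+1}$ vertices, and its scaled weights are
bounded by $NW$. By Lemma~\ref{lm:finite} and Proposition~\ref{prop:finite}, it
is built and solved in time $2^{\poly(|\game|)}(1/\varepsilon)^{O(n)}$.

\section{Symbolic approximation algorithm}\label{sec:symbolic}

Value iteration runs directly on $\game$ and needs no refinement of regions. To
prove Theorem~\ref{thm:symbolic}, we show that it may be stopped as soon as
value iteration on a suitable $\fin N$ has stabilised.

Assume that no configuration has value $-\infty$ and, as before, that
$1/\varepsilon$ is an integer. Let $N=\lceil2K(B+RW)/\varepsilon\rceil$. By
Corollary~\ref{cor:error}, $\Val$ and $\Val_N$ are $\varepsilon/2$-close, so no
vertex of $\fin N$ has value $-\infty$. By Proposition~\ref{prop:finite}, there
is $P\leq2^{\poly(|\game|)}(1/\varepsilon)^{O(n)}$ with $\Val_N^P=\Val_N$. It is
found by running value iteration on $\fin N$ until it is stationary.

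\begin{lemma}\label{lm:horizon}
  If $k\in\N$ and $\Val_N^k(c)$ is finite, then $-F_N\leq\Val_N^k(c)\leq RW$.
\end{lemma}
\begin{proof}
  The lower bound follows from $\Val_N^k(c)\geq\Val_N(c)>-\infty$. For the upper
  bound, let $T_j$ be the set of configurations from which $\MinPl$ can force,
  within $j$ steps, a target whose final weight is not $+\infty$. These sets
  form the usual attractor sequence. They are increasing unions of states, so
  the sequence is stationary from $j=R-1$ on. As $c\in T_k$, player $\MinPl$ can
  force such a target within $\min(k,R-1)$ steps. By~\eqref{eq:step}, the
  rounded payoff is then at most $RW$.\qed
\end{proof}

Proposition~\ref{prop:values} therefore applies with $I=\N$ and
$F=\max(F_N,RW)$. Since $F+1\leq B+RW$, the functions $\Val^P$ and $\Val_N^P$
are $\varepsilon/2$-close. For all $k\geq P$, we get
\[\Val\leq\Val^k\leq\Val^P\leq\Val_N^P+\frac\varepsilon2
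  =\Val_N+\frac\varepsilon2\leq\Val+\varepsilon,\]
which proves Theorem~\ref{thm:symbolic}.

\paragraph{Discussion}
The theorem bounds the number of iterations. It does not bound the number of
affine pieces of the iterates, which determines the cost of the symbolic
computation. The best guarantee on running time remains that of
Section~\ref{sec:approx}, which also needs no assumption on infinite values.

\section{Conclusion}

An almost-divergent weighted timed game is approximated by the finite game
obtained by rounding its dates, and a granularity of
$\varepsilon/2^{\poly(|\game|)}$ is enough. The algorithm never computes the
strongly connected components or the cycles of weight $0$, which only appear in
its analysis. We leave open whether the degree of the polynomial in
$1/\varepsilon$ can be made independent of the number of clocks.

\appendix

\section{Deciding almost-divergence}\label{app:membership}

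We prove the second part of Theorem~\ref{thm:main}. Both directions follow the
plan of~\cite{BMR18}. For the upper bound, two roundings of one play replace
their pairs of corner plays, and a single test replaces their two.

\paragraph{Upper bound}
Let $\game$ be any WTG, and take $N=1$. For a finite play $\rho$ without dates,
let $w_\rho(\theta)\in\Z$ be its rounded weight when it is started at date
$\theta$. For all reals $a$ and $b$, we have
$\int_0^1(\lfloor\theta+b\rfloor-\lfloor\theta+a\rfloor)\,\mathrm d\theta=b-a$.
Applying this to each delay gives
\begin{equation}\label{eq:average}
  \wt(\rho)=\int_0^1w_\rho(\theta)\,\mathrm d\theta.
\end{equation}

Let $\mathcal H$ be the graph built like $\fin1$, but with two dates, hence two
phases, in each configuration. Its edges carry the pair of the two rounded
weights. It has at most $H=|L|((n+3)M+1)^{n+2}$ vertices, each lying over a
state of $\rgame$. The proof of Lemma~\ref{lm:finite} applies unchanged: the
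finite paths of $\mathcal H$ are exactly the images of the finite plays $\rho$
started at two arbitrary dates $\theta,\theta'$, and such a path has weight
$(w_\rho(\theta),w_\rho(\theta'))$. Call a path \emph{cyclic} if its two ends
lie over the same state, and let
\[C=\{(0,0)\}\cup\{(a,b)\in\Z^2\mid a\geq1,\ b\geq1\}.\]

\begin{lemma}\label{lm:cone}
  An SCC $S$ is non-negative if and only if every cyclic path of $\mathcal H$
  over $S$ of length at most $H$ has its weight in $C$. The same holds for
  non-positive SCCs with $-C$.
\end{lemma}
\begin{proof}
  If $S$ is non-negative, the condition holds by Lemma~\ref{lm:sign}.
  Conversely, assume the condition. A cyclic path over $S$ longer than $H$
  contains a cycle of $\mathcal H$ of length between $1$ and $H$. This cycle,
  and the path that remains after removing it, are shorter cyclic paths over
  $S$. Since $C$ is closed under addition, induction shows that all cyclic paths
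  over $S$ have their weight in $C$. So, for each cyclic play $\rho$ in $S$, the
  function $w_\rho$ is either identically $0$ or everywhere at least $1$.
  By~\eqref{eq:average}, $\wt(\rho)\in\{0\}\cup[1,+\infty)$. The other case is
  symmetric.\qed
\end{proof}

Consequently, $\game$ fails to be almost-divergent exactly when there are two
cyclic paths of length at most $H$, one with weight outside $C$ and one with
weight outside $-C$, whose initial states are reachable from each other in
$\rgame$. These two paths and the two connecting paths can be guessed one edge
at a time, storing only their endpoints, lengths and weights. This takes
polynomial space, and Savitch's theorem~\cite{Sav70} puts the problem in
$\PSPACE$.

\paragraph{Lower bound}
It is $\PSPACE$-hard to decide whether a location $\ell_f$ of a timed automaton
is reachable from $(\ell_0,\mathbf 0)$~\cite{AD94}. Let $M_0$ be the largest
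constant of the automaton. If $\ell_f$ is reachable, it is reached by a run of
length at most $q$, where $q$ is the usual exponential bound on the size of the
region automaton. Capping the delays of this run at $M_0+1$ keeps all guards
satisfied. We may thus add to all guards the constraints $x\leq M$, for
$M=q(M_0+1)$, a number with polynomially many bits.

Give all locations to $\MinPl$. To avoid deadlocks, add a fresh target with a
transition to it from every other location. Set all weights to $0$. Finally, add
two transitions from $\ell_f$ to $\ell_0$ that reset all clocks, of weights $1$
and $-1$. The new transitions are guarded only by the constraints $x\leq M$.

If $\ell_f$ is reachable, the SCC of $(\ell_0,\{\mathbf 0\})$ contains cyclic
plays of weights $1$ and $-1$, so the game is not almost-divergent. Conversely,
if the game is not almost-divergent, some cyclic play has non-zero weight, and
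so takes one of the last two transitions. Its SCC then contains both
$(\ell_0,\{\mathbf 0\})$ and a state with location $\ell_f$. A path of $\rgame$
from the first to the second, stopped at its first visit to $\ell_f$, yields a
run of the original automaton that reaches $\ell_f$. As $\PSPACE$ is closed
under complement, this completes the proof of Theorem~\ref{thm:main}.

\end{document}
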